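# The drift correction of an exponential twist is a pointwise gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourdais, Oudjane and Russo showed that an exponential twist of a Markov law changes the drift by a "generalized gradient" of the value function $v$. This object is defined by a martingale bracket, and they identify it with a derivative only when $v\in C^{0,1}$. We prove that wherever the diffusion matrix $a$ is invertible, $v(t,\cdot)$ is automatically approximately differentiable almost everywhere, and the correction equals $a\nabla v/v$. The coefficients and costs are only Borel, and jumps are allowed. No uniqueness, ellipticity bound, lower bound on the costs or entropy condition is assumed. The result also holds for kinetic and higher-order Kolmogorov systems. We show that it fails for general degenerate diffusions, already in dimension two.

## 1. Introduction

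### 1.1 Setting

Let $X$ be the canonical process on $D([0,T],\mathbb R^d)$, let $(\mathcal F_t)$ be its right-continuous filtration, and put $\mathcal F_{t,T}=\sigma(X_s:t\le s\le T)$. A law $\mathbb P$ is *Markov* if $\mathbb E[F|\mathcal F_t]=\mathbb E[F|X_t]$ for all $t$ and all bounded $\mathcal F_{t,T}$-measurable $F$. Filtrations are completed for the measure in use. For processes, "a.e." refers to the product of $dt$ with that measure.

Let $f,g_0,g$ be Borel functions with values in $(-\infty,\infty]$, with $\int_0^Tf^-(t,X_t)dt<\infty$ $\mathbb P$-a.s. A *twist* of $\mathbb P$ is a probability of the form
$$
d\mathbb Q=\mathcal Z^{-1}\exp\Big(-g_0(X_0)-\int_0^Tf(t,X_t)\,dt-g(X_T)\Big)d\mathbb P,\qquad 0<\mathcal Z<\infty .
$$
A *value function* is any Borel $v$ with values in $[0,\infty]$ such that, for almost every $t$,
$$
v(t,X_t)=\mathbb E_{\mathbb P}[\Xi_t\mid X_t],\qquad \Xi_t=\exp\Big(-\int_t^Tf(s,X_s)\,ds-g(X_T)\Big).
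$$
Jointly Borel versions of such conditional expectations exist by [BS, Prop. 5.1] and monotone convergence.

Let $\mathbb P$ be Markov, let $D$ be the density process of $\mathbb Q$, and put $H_t=\mathcal Z^{-1}\exp(-g_0(X_0)-\int_0^tf(s,X_s)ds)$. Then $D_t=H_t\,\mathbb E_{\mathbb P}[\Xi_t|X_t]$. For bounded $\mathcal F_{t,T}$-measurable $F$, Bayes' formula gives $\mathbb E_{\mathbb Q}[F|\mathcal F_t]=\mathbb E_{\mathbb P}[F\Xi_t|X_t]/\mathbb E_{\mathbb P}[\Xi_t|X_t]$, so $\mathbb Q$ is Markov.

Under $\mathbb Q$, the process $H$ is positive, continuous and of finite variation, and $\inf_tD_t>0$. Hence
$$
V:=D/H\ \text{ is a positive }\mathbb Q\text{-semimartingale, and } V_t=v(t,X_t)\ \text{ a.e.}\tag{1}
$$
We write $\mathbb Q_t$ for the law of $X_t$ under $\mathbb Q$.

### 1.2 Previous results

For smooth $v$, Itô's formula shows that the twist adds the drift $a\nabla v/v$. An abstract version in terms of generators is due to Palmowski and Rolski [PR]. Parabolic regularity theory supplies derivatives of $v$ under ellipticity bounds and integrability conditions on the data. Beyond that, the strongest results I know are the following.

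* **Léonard [Le]** treats continuous diffusions. He assumes uniqueness for the martingale problem, $a$ locally bounded and invertible, and finite relative entropy. He obtains the correction $a\widetilde\nabla\log v$, where $\widetilde\nabla$ is an extended gradient defined through martingale representation.
* **Bourdais, Oudjane and Russo [BOR]** remove uniqueness and allow jumps. They take $g_0=0$ and finite costs that are bounded below. Their main theorem says that the generator changes by $\Gamma^v(\phi)/v$ on every subalgebra of its domain, where $\Gamma^v(\phi)$ is the density of a $\mathbb P$-bracket. They identify the resulting drift with $a\nabla v/v$ if $v\in C^{0,1}$.
* **Chitashvili–Mania [CM] and Nam–Xu [NX]** study continuous functions $u$ for which $u(t,X_t)$ is a semimartingale. For bounded drift and bounded, continuous, uniformly elliptic $a$, they obtain a gradient of $u$ as a localized $L^2$ limit.

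In [Le] and [BOR] the generalized gradient is defined using the path law. We decide when it is a derivative of the function $v(t,\cdot)$.

### 1.3 New results

A Borel function $w$ on $\mathbb R^m$ has *approximate gradient* $p$ at $x$ if, for every $\varepsilon>0$, the set
$$\{q:\ |w(x+q)-w(x)-p\cdot q|>\varepsilon|q|\}$$
has Lebesgue density zero at $0$ [Fe, §3.1]. We then write $p=\nabla w(x)$. This agrees with the classical gradient where that exists, and almost everywhere with the Sobolev gradient if $w\in W^{1,1}_{\rm loc}$.

Let $d=mk$ and write $x=(x^1,\dots,x^k)$ with $x^j\in\mathbb R^m$. An adapted process $X$ is a *chain* if $X^1$ is a semimartingale and $dX^{j+1}_t=X^j_t\,dt$ for $j<k$. The case $k=1$ is an arbitrary semimartingale, and $k=2$ is a velocity–position pair. We write $\nabla_1$ for the approximate gradient in $x^1$, with all other variables fixed.

**Theorem 1.** *Let $\mathbb P$ be a Markov law under which $X$ is a semimartingale with Borel differential characteristics $b(t,X_t)$, $a(t,X_t)$, $L(t,X_t,dq)$, relative to a truncation function $\kappa$. Let $\mathbb Q$ be any twist and $v$ any value function. There are Borel functions $\beta(t,x)$ and $\rho(t,x,q)\ge0$ such that the differential characteristics under $\mathbb Q$ are*
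$$
b+\beta+\int\kappa(q)(\rho-1)\,L(dq),\qquad a,\qquad \rho L. \tag{2}
$$

*(a) For $dt\,\mathbb Q_t(dx)$-almost every $(t,x)$ with $\det a(t,x)>0$, the approximate gradient $\nabla v(t,x)$ exists and*
$$\beta=a\nabla v/v .$$

*(b) Suppose $X$ is a chain, and let $a_{11}$ be the first diagonal block of $a$. Almost everywhere on $\{\det a_{11}>0\}$, in the same sense, $\nabla_1v$ exists and $\beta=(a_{11}\nabla_1v/v,0,\dots,0)$.*

*(c) If $v(\tau,X_\tau)=\mathbb E_{\mathbb P}[\Xi_\tau|\mathcal F_\tau]$ for all stopping times $\tau\le T$, one can take $\rho(t,x,q)=v(t,x+q)/v(t,x)$.*

The hypothesis of (c) holds for the usual version of $v$ when $\mathbb P$ comes from a Borel strong Markov family.

Parts (a) and (b) are the main improvement. They follow from a chain rule in which differentiability is a conclusion. For a càdlàg adapted process $F$ of finite variation, put $F'_t=\lim_n n(F_{t+1/n}-F_t)$ when this limit is finite, and $F'_t=0$ otherwise. Then $F'_t$ is $\mathcal F_t$-measurable, and $F'$ is the density of the absolutely continuous part of $dF$.

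**Theorem 2.** *On any filtered probability space satisfying the usual conditions, let $X$ be a chain, $Y$ a real semimartingale, and $u$ a real Borel function. Put $c_t=[X^1,X^1]'_t$ and*
$$\Sigma=\{(t,\omega):\ Y_t=u(t,X_t),\ \det c_t>0\}.$$
*Almost everywhere on $\Sigma$, the approximate gradient $\nabla_1u(t,X_t)$ exists, and*
$$
[X^1,Y]'_t=c_t\nabla_1u(t,X_t),\qquad [Y,Y]'_t=\nabla_1u(t,X_t)\cdot c_t\nabla_1u(t,X_t).
$$

We also extend the abstract theorem of [BOR] to all twists. As there, $\phi\in\mathcal D(\mathbb P)$ means that $\phi$ is Borel and $\phi(t,X_t)$ agrees a.e. with
$$\Phi_t=\phi(0,X_0)+M^\phi_t+\int_0^t\mathcal A^{\mathbb P}\phi(s,X_s)\,ds,$$
where $\mathcal A^{\mathbb P}\phi$ is Borel and $M^\phi$ is a locally square-integrable martingale. We normalize $M^\phi_0=\Delta M_T^\phi=0$. If $\phi$ and $\phi^2$ both lie in $\mathcal D(\mathbb P)$, Itô's formula shows that $\langle M^\phi\rangle$ is absolutely continuous.

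**Theorem 3.** *Let $\mathbb P$ be any Markov law and $\mathbb Q$ any twist. Let $\phi\in\mathcal D(\mathbb P)$, with $\langle M^\phi\rangle$ absolutely continuous. Then $\phi\in\mathcal D(\mathbb Q)$ if and only if $\sup_{s\le\cdot}|M^\phi_s|$ is locally square integrable under $\mathbb Q$. In that case there is a Borel function $\Gamma^v(\phi)$ such that*
$$
\mathcal A^{\mathbb Q}\phi=\mathcal A^{\mathbb P}\phi+\Gamma^v(\phi)/v,\qquad d\langle M^\phi,D\rangle_t=H_t\,\Gamma^v(\phi)(t,X_t)\,dt\quad\mathbb Q\text{-a.s.}
$$
*The $\mathbb P$-bracket here exists on stochastic intervals that exhaust $[0,T]$ $\mathbb Q$-a.s.*

The integrability condition is automatic if $\phi$ is bounded or $M^\phi$ is continuous. It is also automatic if $D$ is bounded, which is the case treated in [BOR]. Corollary 10 identifies $\Gamma^v$ for their example with distributional drift.

Finally, some structure is needed on the degenerate set.

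**Theorem 4.** *Let $T=1$ and $f=g_0=0$. There are Borel functions $0\le F\le1$ and $g\ge0$, and Markov solutions $\mathbb P^\lambda$, $|\lambda|<1$, of*
$$dX^1_t=dW_t,\qquad dX^2_t=F(t,X^2_t)\,dt,\qquad X_0=0\in\mathbb R^2,$$
*with the following properties. Their time marginals are mutually equivalent. They have a common value function, which does not depend on $x^1$. Their drift corrections are $\lambda\beta_*$, where $\beta_*\neq0$ on a set of positive measure.*

So in general no formula in terms of $a$, $b$ and $v$ gives the correction. Dimension two is the smallest possible: if $d=1$, then $\beta=0$ on $\{a=0\}$, and Theorem 1(a) covers the rest.

**Method and credits.** We show that small-time occupation measures of a chain converge to Gaussian ones in *total variation*. This turns information along paths into information on sets of Lebesgue density one.

Combining a blow-up with positivity and a weak $(1,1)$ estimate is an idea of De Philippis and Rindler [DR]. The duality in Lemma 5 follows Davie and Øksendal [DØ]. Step 1 in Section 3.3 parallels the use of the energy image density property for Dirichlet forms; see [EM]. Lemma 9 adapts an idea from [CJPS].

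Absolute continuity of occupation measures is classical for nondegenerate Itô processes [Kr]. Quantitative kinetic versions under ellipticity bounds were obtained recently in [HZ, L+]. We do not use these estimates.

## 2. A local limit lemma

### 2.1 The Kolmogorov group

Let $Bx=(0,x^1,\dots,x^{k-1})$. Equip $G=\mathbb R\times\mathbb R^d$ with the product and dilations
$$
(t,x)(s,y)=(t+s,e^{sB}x+y),\qquad \delta_r(s,y)=(r^2s,ry^1,r^3y^2,\dots,r^{2k-1}y^k).
$$
The dilations are automorphisms with Jacobian $r^{d_*}$, where $d_*=2+mk^2$. Lebesgue measure is bi-invariant, and $\nabla_1$ commutes with left translations. Convolution is $(h*j)(z)=\int h(w)j(w^{-1}z)\,dw$. For $k=1$, this is ordinary addition with parabolic scaling.

For $s>0$, let $\gamma(s,\cdot)$ be the density at time $s$ of the chain started at $0$ whose first block is a standard Brownian motion. It is a nondegenerate Gaussian density. Put $\gamma=0$ for $s\le0$. Then $\gamma$ is smooth off the origin and homogeneous of degree $2-d_*$, and so is $\check\gamma(z)=\gamma(z^{-1})$.

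For $h\in C_c^\infty(G)$, define
$$
\mathcal Rh(z)=\int h(z\zeta)\gamma(\zeta)\,d\zeta=(h*\check\gamma)(z),\qquad \mathcal Th=\nabla_1^2\mathcal Rh .
$$
The function $\mathcal Rh$ is smooth, and Kolmogorov's backward equation gives
$$
(\partial_t+Bx\cdot\nabla+\tfrac12\Delta_1)\mathcal Rh=-h.\tag{3}
$$
By homogeneity, $\check\gamma$ and $\nabla_1\check\gamma$ belong to $L^1+L^\infty$. Therefore
$$
\|\mathcal Rh\|_\infty+\|\nabla_1\mathcal Rh\|_\infty\le C(\|h\|_\infty+\|h\|_1).\tag{4}
$$

We use the Calderón–Zygmund theorem on homogeneous groups ([Fo, §1]; [St, Ch. I §5 and Ch. XIII §5]): *convolution with a distribution that is smooth off the origin and homogeneous of degree $-d_*$ is bounded on $L^2$, and both it and its adjoint are of weak type $(1,1)$.*

This applies to the entries of $\mathcal T$. For matrix-valued $\varphi\in L^1\cap L^2$ we obtain
$$
|\{|\mathcal T^*\varphi|>\lambda\}|\le C_0\|\varphi\|_1/\lambda.\tag{5}
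$$
Also, $\mathcal Th$ is continuous and vanishes at infinity when $h\in C_c^\infty$. Matrices carry the Frobenius norm.

**Lemma 5.** *Let $O\subset G$ be nonempty, bounded and open, and let $0<\eta<1$. There is $h\in C_c^\infty(O)$ with $0\le h\le1$, $\int h\ge(1-\eta)|O|$ and $\|\mathcal Th\|_\infty\le3C_0/\eta$.*

*Proof.* Let $\mathcal C$ be the nonempty convex set of functions satisfying all the conditions except the last. Put $\Lambda=\inf_{h\in\mathcal C}\|\mathcal Th\|_\infty$, and assume $\Lambda>0$. By the Hahn–Banach theorem, there is a matrix-valued measure $\nu$ of total variation one with $\int\mathcal Th:d\nu\ge\Lambda$ for all $h\in\mathcal C$.

Choose a compact $F\subset O$ with $|F|\ge(1-\eta/2)|O|$. Choose a probability density $\theta\in C_c^\infty(G)$ with $(\operatorname{supp}\theta)F\subset O$. The function $\varphi(w)=\int\theta(zw^{-1})\,\nu(dz)$ is bounded, and $\|\varphi\|_1\le1$. By (5), the set
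$$E=F\cap\{|\mathcal T^*\varphi|\le2C_0/(\eta|O|)\}$$
has measure at least $(1-\eta)|O|$. Hence $h=\theta*1_E$ belongs to $\mathcal C$.

Left invariance gives $\mathcal Th=\theta*\mathcal T1_E$. This holds everywhere, since both sides are continuous. Therefore
$$
\Lambda\le\int\mathcal Th:d\nu=\int\mathcal T1_E:\varphi=\int_E\mathcal T^*\varphi\le2C_0/\eta.\qquad\square
$$

### 2.2 Stability in total variation

Let $\mathbb S=(0,1)\times\mathbb R^d$. We regard $\gamma$ as a probability measure on $\mathbb S$.

**Lemma 6.** *Let $\xi$ be a chain for a filtration $(\mathcal G_s)_{0\le s\le1}$, with $\xi_0=0$ and $\xi^1=M+A$. Here $M$ is a square-integrable martingale, $A$ is adapted and of finite variation, and $M_0=A_0=0$. Put*
$$K_s=\operatorname{Var}_{[0,s]}A+\operatorname{Var}_{r\in[0,s]}([M,M]_r-rI).$$
*Let $\mu$ be a regular version of $\mu(E)=\mathbb E[\int_0^11_E(s,\xi_s)ds\mid\mathcal G_0]$. For every $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon,m,k$, such that almost surely*
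$$
\sup_{E\subset\mathbb S\ \mathrm{Borel}}|\mu(E)-\gamma(E)|\le\varepsilon+C_\varepsilon\mathcal E,\qquad
\mathcal E=\mathbb E\Big[(1\wedge K_1)+\sup_s|\Delta M_s|\ \Big|\ \mathcal G_0\Big].
$$

*Proof.* Fix an open, relatively compact $O_0\subset\mathbb S$ with $\gamma(O_0)\ge1-\varepsilon/2$. Let $O\subset\mathbb S$ be open. Apply Lemma 5 to $O\cap O_0$, with $\eta$ such that $\eta|O_0|\sup_{O_0}\gamma\le\varepsilon/2$. If the intersection is empty, take $h=0$. Using (4), the function $\psi=\mathcal Rh$ satisfies
$$
\psi(0,0)=\int h\gamma\ge\gamma(O)-\varepsilon,\qquad\psi(1,\cdot)=0,\qquad|\psi|+|\nabla_1\psi|+|\nabla_1^2\psi|\le C_\varepsilon .
$$

Let $\tau=\inf\{s:K_s\ge1\}\wedge1$ and $N=\int\nabla_1\psi(s,\xi_{s-})\cdot dM_s$. Itô's formula and (3) give
$$
\psi(\tau,\xi_{\tau-})=\psi(0,0)-\int_0^\tau h(s,\xi_s)\,ds+N_{\tau-}+R,
$$
where
$$
\begin{aligned}
R={}&\int_{(0,\tau)}\nabla_1\psi(s,\xi_{s-})\cdot dA_s+\tfrac12\int_0^\tau\nabla_1^2\psi(s,\xi_s):d([M,M]^c_s-sI)\\
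&+\sum_{s<\tau}\big(\psi(s,\xi_s)-\psi(s,\xi_{s-})-\nabla_1\psi(s,\xi_{s-})\cdot\Delta\xi^1_s\big).
\end{aligned}
$$
We estimate three terms.

* Only the first block of $\xi$ jumps. Since $K_{\tau-}\le1\wedge K_1$, we have $\sum_{s<\tau}|\Delta\xi^1_s|^2\le2K_{\tau-}$. Hence $|R|\le C_\varepsilon(1\wedge K_1)$.
* The value $\psi(\tau,\xi_{\tau-})$ vanishes unless $\tau<1$, and then $K_1\ge1$. It therefore obeys the same bound.
* By optional stopping, $\mathbb E[N_{\tau-}|\mathcal G_0]=-\mathbb E[\Delta N_\tau|\mathcal G_0]$. Moreover $|\Delta N_\tau|\le C_\varepsilon\sup_s|\Delta M_s|$.

Since $0\le h\le1_O$, conditioning gives $\gamma(O)\le\mu(O)+\varepsilon+C_\varepsilon\mathcal E$ almost surely. This holds simultaneously for all finite unions of rational open boxes. It extends to open sets by monotone limits, and to Borel sets by outer regularity. Taking complements gives the opposite inequality. $\square$

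## 3. Proof of Theorem 2

Write $Z=(X^1,Y)=Z_0+M+A$, where $M$ is a local martingale with bounded jumps and $A$ has finite variation. If we replace $M$ by a stopped version $M^\tau$ and rebuild the chain, nothing changes on $[0,\tau)$. The theorem only concerns the set $\Sigma$, so we may assume that $M$ is square integrable.

Extend $u$ by zero to $G$. Put $z_t=(t,X_t)$ and $r_n=2^{-n}$.

### 3.1 Blow-up

For $t+r_n^2\le T$ and $0\le s\le1$, put $M^{t,n}_s=(M_{t+r_n^2s}-M_t)/r_n$, and define $A^{t,n}$ in the same way. We claim that for almost every $t$, almost surely,
$$
\operatorname{Var}_{[0,1]}A^{t,n}+\operatorname{Var}_{s\in[0,1]}\big([M^{t,n},M^{t,n}]_s-s[Z,Z]'_t\big)\longrightarrow0,\tag{6}
$$
$$
\mathbb E[J_n(t)\mid\mathcal F_t]\longrightarrow0,\qquad\text{where } J_n(t)=\sup_{s\le1}|\Delta M^{t,n}_s|.\tag{7}
$$

For a function $F$ of bounded variation, Lebesgue's differentiation theorem gives $\operatorname{Var}_{s\in[t,t+h]}(F_s-sF'_t)=o(h)$ for almost every $t$. Apply this pathwise to $A$ and $[M,M]$. Since $[M,M]'=[Z,Z]'$ a.e., Fubini's theorem gives (6).

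For (7), fix $\eta>0$. Each jump time belongs to $(t,t+r_n^2]$ for a set of $t$ of length at most $r_n^2$. Hence
$$
\sum_n\int J_n(t)1_{\{J_n(t)>\eta\}}\,dt\le\sum_s|\Delta M_s|\sum_{n:\,r_n<|\Delta M_s|/\eta}r_n\le\frac2\eta\sum_s|\Delta M_s|^2 .
$$
The right side is integrable. So for almost every $t$, the series $\sum_n\mathbb E[J_n(t)1_{\{J_n(t)>\eta\}}|\mathcal F_t]$ converges almost surely. Letting $\eta\downarrow0$ along a sequence proves (7).

Define $\xi^{t,n}$ by
$$z_{t+r_n^2s}=z_t\,\delta_{r_n}(s,\xi^{t,n}_s).$$
Differentiating in $s$ shows that $\xi^{t,n}$ is the chain started at $0$ with first block $(X^1_{t+r_n^2s}-X^1_t)/r_n$. Let $\mu_{t,n}$ be its conditional occupation measure on $\mathbb S$ given $\mathcal F_t$, as in Lemma 6.

For a positive definite matrix $c$, let $\gamma_c$ be the image of $\gamma|_{\mathbb S}$ under multiplication of each spatial block by $c^{1/2}$. It is equivalent to Lebesgue measure on $\mathbb S$.

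**Proposition 7.** *(i) For almost every $t$, almost surely on $\{\det c_t>0\}$, we have $\mu_{t,n}\to\gamma_{c_t}$ in total variation.*

*(ii) If $\mathcal N\subset G$ is a Borel Lebesgue-null set, then $z_t\notin\mathcal N$ a.e. on $\{\det c_t>0\}$.*

*Proof.* (i) Restrict to the $\mathcal F_t$-event $\{\det c_t>0,\ |c_t^{-1}|\le j\}$. Multiply each block of $\xi^{t,n}$ by $c_t^{-1/2}$ and apply Lemma 6. By (6), (7) and conditional dominated convergence, $\mathcal E\to0$ almost surely. Now let $\varepsilon\downarrow0$ and $j\uparrow\infty$.

(ii) Apply Lebesgue's density theorem along each path. For almost every $t$, almost surely on $\{z_t\in\mathcal N\}$,
$$\int_0^11_{\mathcal N}(z_{t+r_n^2s})\,ds\to1.$$
Conditioning on $\mathcal F_t$ gives $\mu_{t,n}(\delta_{1/r_n}(z_t^{-1}\mathcal N))\to1$ on that event. These sets are Lebesgue-null, so by (i) the same quantity tends to $0$ on $\{\det c_t>0\}$. $\square$

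### 3.2 From space-time expansions to fixed-time derivatives

Put $\mathbb S_R=(0,1)\times\{|y|<R\}$. For $\zeta=(s,y)$ and $p\in\mathbb R^m$, define
$$
e_n(z,p,\zeta)=1\wedge\frac{|u(z\,\delta_{r_n}\zeta)-u(z)-r_n\,p\cdot y^1|}{r_n},\qquad\Theta_n(z,p)=\int_{\mathbb S_4}e_n(z,p,\zeta)\,d\zeta .
$$

**Lemma 8.** *There is a Borel Lebesgue-null set $\mathcal N\subset G$ with the following property. If $z\notin\mathcal N$ and $\Theta_n(z,p)\to0$, then $\nabla_1u(z)$ exists and equals $p$.*

*Proof.* For each $z$, at most one $p$ satisfies $\Theta_n(z,p)\to0$. Indeed, two such vectors $p,\tilde p$ satisfy $\int_{\mathbb S_4}1\wedge|(p-\tilde p)\cdot y^1|\,d\zeta=0$. By the Lusin–Souslin theorem, the set of $z$ admitting such a $p$ is Borel, and $p=p(z)$ is Borel on it.

By the theorems of Egorov and Lusin, this set is, up to a null set, a countable union of compact sets $F$ on which $p$ is continuous and $\omega_n=\sup_{z\in F}\Theta_n(z,p(z))\to0$. Fix such an $F$.

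For $q\in\mathbb R^m$, put $\hat q=(0,(q,0,\dots,0))\in G$. Thus $z\hat q$ is obtained from $z$ by adding $q$ to $x^1$. Suppose that $z$ and $\tilde z=z\hat q$ lie in $F$, with $r_n/2<|q|\le r_n$.

For $\zeta\in\mathbb S_1$, put $\tilde\zeta=(\delta_{1/r_n}\hat q)\zeta$. Then $\tilde\zeta\in\mathbb S_4$, since $e^{sB}$ has operator norm at most $e$. Its first spatial block is $y^1+q/r_n$, and $\tilde z\,\delta_{r_n}\zeta=z\,\delta_{r_n}\tilde\zeta$. Comparing the two expansions of $u$ at this common point gives
$$
1\wedge\frac{|u(\tilde z)-u(z)-p(z)\cdot q|}{r_n}\le e_n(z,p(z),\tilde\zeta)+e_n(\tilde z,p(\tilde z),\zeta)+|p(z)-p(\tilde z)| .
$$
Averaging over $\zeta\in\mathbb S_1$ bounds the left side by $2\omega_n/|\mathbb S_1|+|p(z)-p(\tilde z)|$. Therefore
$$u(z\hat q)=u(z)+p(z)\cdot q+o(|q|)\qquad\text{as }q\to0\text{ with }z\hat q\in F.$$
By Fubini's theorem and the density theorem, the set $\{q:z\hat q\in F\}$ has density one at $0$ for almost every $z\in F$. $\square$

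### 3.3 Conclusion

On $\Sigma$, put $p_t=c_t^{-1}[X^1,Y]'_t$ and $w_t=(-p_t,1)\in\mathbb R^{m+1}$.

**Step 1: the matrix $[Z,Z]'$ is singular on $\Sigma$.** Adjoin to $X$ the process $Y$ and its first $k-1$ iterated time integrals. This gives a chain in $\mathbb R^{(m+1)k}$ with first block $Z$. On $\Sigma$, it lies in the set where the $Y$-coordinate equals $u(t,x)$. That set is Lebesgue-null by Fubini's theorem.

Proposition 7(ii), applied to this larger chain, gives $\det[Z,Z]'_t=0$ a.e. on $\Sigma$. Since $\det c_t>0$, the Schur complement vanishes:
$$
w_t\cdot[Z,Z]'_t\,w_t=[Y,Y]'_t-p_t\cdot c_tp_t=0.\tag{8}
$$

**Step 2: an expansion along paths.** Fix $t$ outside a Lebesgue-null set. We work on the $\mathcal F_t$-event $\{(t,\omega)\in\Sigma,\ |w_t|\le j\}$, with $j$ arbitrary. Put $N^n=w_t\cdot M^{t,n}$ and
$$
\eta^n_s=\frac{Y_{t+r_n^2s}-Y_t-p_t\cdot(X^1_{t+r_n^2s}-X^1_t)}{r_n}=N^n_s+w_t\cdot A^{t,n}_s .
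$$
By (6) and (8), $[N^n,N^n]_1\to0$ almost surely. Stop $N^n$ when its quadratic variation reaches one, and apply Davis' inequality. This gives
$$
\mathbb E\big[1\wedge\sup_s|N^n_s|\ \big|\ \mathcal F_t\big]\le C\,\mathbb E\big[(1\wedge[N^n,N^n]_1^{1/2})+\sup_s|\Delta N^n_s|\ \big|\ \mathcal F_t\big].
$$
Using (6) and (7), we conclude that $\mathbb E[1\wedge\sup_s|\eta^n_s|\mid\mathcal F_t]\to0$ almost surely.

**Step 3: transfer to Lebesgue measure.** Let $d_n$ be the measure of the set of $s\in(0,1)$ with $Y_{t+r_n^2s}\ne u(z_{t+r_n^2s})$. By the density theorem along paths, $d_n\to0$ almost surely on our event, for almost every $t$. Therefore, almost surely,
$$
\int e_n(z_t,p_t,\zeta)\,\mu_{t,n}(d\zeta)\le\mathbb E\big[(1\wedge\sup_s|\eta^n_s|)+d_n\ \big|\ \mathcal F_t\big]\longrightarrow0 .
$$
Since $0\le e_n\le1$, Proposition 7(i) lets us replace $\mu_{t,n}$ by $\gamma_{c_t}$. Lebesgue measure on $\mathbb S_4$ is finite and absolutely continuous with respect to $\gamma_{c_t}$. Hence $\Theta_n(z_t,p_t)\to0$ a.e. on $\Sigma$.

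By Proposition 7(ii), $z_t$ avoids the null set of Lemma 8 a.e. on $\Sigma$. Thus $\nabla_1u(z_t)$ exists and equals $p_t$. The definition of $p_t$ and (8) give the two identities. $\square$

## 4. Proofs of Theorems 1 and 3

Let $\overline{\mathcal F}_{t,T}$ be $\mathcal F_{t,T}$ augmented by the null sets. Call an adapted process $Z$ *additive* if $Z_s-Z_t$ is $\overline{\mathcal F}_{t,T}$-measurable whenever $t\le s$.

**Lemma 9.** *Under a Markov law, let $Z$ be an additive real special semimartingale whose predictable part $A$ is absolutely continuous. Then $A'_t=\chi(t,X_t)$ a.e. for a Borel function $\chi$.*

*Proof.* Fix $t$, and put $\mathcal G_s=\mathcal F_s\cap\overline{\mathcal F}_{t,T}$ for $s\ge t$. Let $F_1$ and $F_2$ be bounded and measurable for $\sigma(X_r:t\le r\le s)$ and $\mathcal F_{s,T}$ respectively. Then $\mathbb E[F_1F_2|\mathcal F_s]=F_1\mathbb E[F_2|X_s]$ is $\mathcal G_s$-measurable. By a monotone class argument, every $\mathcal G$-martingale on $[t,T]$ is an $\mathcal F$-martingale. The same follows for local martingales.

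The process $Z-Z_t$ is $\mathcal G$-adapted. By Stricker's theorem it is a $\mathcal G$-semimartingale, say $N+U$ with $N$ a local martingale and $U$ of finite variation. Since $Z$ is special, $U$ has $\mathcal F$-locally integrable variation, and its $\mathcal F$-compensator is $A-A_t$.

Take the two increasing parts of $U$ and cap their jumps at $n$. The resulting processes are $\mathcal G$-locally bounded, and their $\mathcal G$-compensators are also their $\mathcal F$-compensators. Letting $n\to\infty$ shows that $A-A_t$ is $\mathcal G$-adapted.

Thus $A'_t$ is measurable for both $\mathcal F_t$ and $\overline{\mathcal F}_{t,T}$. The Markov property gives $\arctan A'_t=\mathbb E[\arctan A'_t|X_t]$. Choosing a jointly Borel version finishes the proof. $\square$

**Proof of Theorem 1.** Girsanov's theorem for an absolutely continuous change of measure [JS, III.3.24] gives the characteristics (2) with predictable coefficients $\beta_t$ and $\rho_t(q)$. They are characterized as follows:

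* $\beta_t\,dt=D_{t-}^{-1}\,d[X,D]^c_t$;
* $D_{t-}\rho_t(q)$ is the conditional expectation of $D_t$ given the predictable $\sigma$-field and $q$, under the measure $\mathbb P(d\omega)\mu^X(dt,dq)$, where $\mu^X$ is the jump measure.

We first show that these coefficients depend only on the current state. For a Borel set $E$ bounded away from $0$, apply Lemma 9 under $\mathbb Q$ to $\sum_{s\le\cdot}1_E(\Delta X_s)$. It follows that $\int_E\rho_t(q)L(t,X_t,dq)$ is a.e. a function of $(t,X_t)$.

Let $\rho(t,x,q)$ be the mean of $\rho_t(q)$ under a regular conditional law of $dt\otimes\mathbb Q$ given $(t,X_t)=(t,x)$. By Fubini's theorem, replacing $\rho_t(q)$ by $\rho(t,X_t,q)$ leaves these integrals unchanged. A countable determining family of sets $E$ shows that the two kernels agree a.e.

Lemma 9 also applies to the components of $X-X_0-\sum_{s\le\cdot}(\Delta X_s-\kappa(\Delta X_s))$. So the first characteristic is a function of $(t,X_t)$, and hence so is $\beta_t$.

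By (1), we have $\beta_t=[X,V]'_t/V_t$ a.e. under $\mathbb Q$. Apply Theorem 2 under $\mathbb Q$, with $Y=V$ and $u=v1_{\{v<\infty\}}$. At a point where $u>0$ and $\nabla_1u$ exists, the set $\{u=0\}$ has density zero in the $x^1$-slice. So $\nabla_1v$ exists there and equals $\nabla_1u$.

Taking $k=1$ proves (a). General $k$ proves (b), because $[X^j,V]=0$ for $j\ge2$.

Under the hypothesis of (c), $D_\tau=H_\tau v(\tau,X_\tau)$ at every stopping time. The jumps of $X$ are exhausted by countably many stopping times. Hence $D_t=H_tv(t,X_{t-}+q)$ for $\mathbb P\otimes\mu^X$-almost every $(\omega,t,q)$. The right side is predictable, so it equals $D_{t-}\rho_t(q)$. Finally, $X_{t-}=X_t$ and $D_{t-}=H_tv(t,X_t)>0$ a.e. under $\mathbb Q$. This gives (c). $\square$

**Proof of Theorem 3.** Write $M=M^\phi$. If $\phi\in\mathcal D(\mathbb Q)$, its martingale parts under $\mathbb P$ and $\mathbb Q$ differ by a continuous process starting at zero. This proves necessity.

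Conversely, assume the integrability condition. Choose increasing stopping times $\tau_n\le T$ of the uncompleted filtration such that:

* $\mathbb Q(\tau_n=T)\to1$;
* $\sup_{t\le\tau_n}|M_t|\in L^2(\mathbb P)\cap L^2(\mathbb Q)$;
* $D\le n$ and $[D,D]\le n$ on $[0,\tau_n)$.

The Kunita–Watanabe inequality gives
$$
\operatorname{Var}_{[0,\tau_n]}[M,D]\le(n[M,M]_{\tau_n})^{1/2}+|\Delta M_{\tau_n}|(n+D_{\tau_n}).
$$
This is $\mathbb P$-integrable, because $\mathbb E_{\mathbb P}[|\Delta M_{\tau_n}|D_{\tau_n}]=\mathbb E_{\mathbb Q}|\Delta M_{\tau_n}|$. So $\langle M,D\rangle$ exists on $[0,\tau_n]$.

If a predictable set $E$ is $dt\otimes\mathbb P$-null, then $\int1_E\,dM=0$, and so $\int1_E\,d[M,D]=0$. The Radon–Nikodym theorem on the predictable $\sigma$-field gives $d\langle M,D\rangle_t=\theta_t\,dt$ on each $[0,\tau_n]$.

By Girsanov's theorem [JS, III.3.11], the process $M-\int\theta_tD_{t-}^{-1}dt$ is a $\mathbb Q$-local martingale. It is locally square integrable by assumption.

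The process $\Phi$ is additive, because it is right-continuous, equals $\phi(t,X_t)$ a.e., and has no jump at $T$. Lemma 9 under $\mathbb Q$ gives $\theta_t/D_{t-}=\chi(t,X_t)$ a.e. Set $\Gamma^v(\phi)=v\chi$ and use (1). $\square$

The identification extends to some processes that are not semimartingales.

**Corollary 10.** *In Theorem 3, suppose that $M^\phi$ is continuous. Suppose also that $\widetilde X_t=\Psi(t,X_t)$ is a $\mathbb P$-semimartingale, where $\Psi$ is Borel and each $\Psi(t,\cdot)$ is a $C^1$ diffeomorphism of $\mathbb R^d$ with Jacobian matrix $J$. If $[\widetilde X,\widetilde X]'_t=(JaJ^\top)(t,X_t)$ with $a$ invertible, then $\nabla\phi$ and $\nabla v$ exist and*
$$\Gamma^v(\phi)=\nabla\phi\cdot a\nabla v\qquad dt\,\mathbb Q_t(dx)\text{-a.e.}$$

*Proof.* Since $M^\phi$ is continuous, $\Gamma^v(\phi)(t,X_t)=[\Phi,V]'_t$. Apply Theorem 2 under $\mathbb Q$ to $\widetilde X$, with $Y=\Phi$, $V$ and $\Phi+V$, and polarize. Approximate gradients obey the usual chain rule under $C^1$ diffeomorphisms. $\square$

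For the equation with distributional drift in [BOR, §6.3], the Zvonkin transform used there provides such a $\Psi$, with $a=I$. The correction in that example is therefore $\nabla v/v$.

## 5. Sharpness

### 5.1 Proof of Theorem 4

We store a second martingale in the digits of a Lipschitz coordinate.

Let $C\subset[0,1]$ be the Smith–Volterra–Cantor set. It is perfect and nowhere dense, contains $0$ and $1$, and satisfies $|C\cap[0,t]|>0$ for $t>0$. Let $I_j$, $j\ge1$, be its gaps, with left endpoints $\alpha_j$.

Let $W^1,W^2$ be independent Brownian motions, and put $N_t=\int_0^t1_C\,dW^1$. The paths of $N$ are continuous and constant on each gap. Each $N_{\alpha_j}$ is a nondegenerate Gaussian variable. Choose $0<h_j\le1/j$ so small that
$$\ell_j=\lfloor N_{\alpha_j}/h_j\rfloor$$
takes each value with probability at most $1/j$.

Choose an injection $\pi:\mathbb N\times\mathbb Z\to\mathbb N$ such that $w(j,\ell):=4^{-\pi(j,\ell)}\le|I_j|$. Define
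$$
F_0(t,y)=\sum_j1_{I_j}(t)\,\frac{w(j,\lfloor y/h_j\rfloor)}{|I_j|}\in[0,1],\qquad U_t=\int_0^tF_0(s,N_s)\,ds .
$$

**Claim.** *For every $t$, the variable $N_t$ is almost surely a Borel function of $U_t$.*

This is trivial for $t=0$. Fix $t>0$ and let $\mathcal J=\{j:I_j\subset[0,t]\}$. Then
$$U_t=\sum_{j\in\mathcal J}w(j,\ell_j)+R_t .$$
Here $R_t$ is the contribution of the gap containing $t$, if there is one. It takes values in a deterministic countable set $E_t$.

Put $t^*=\alpha_j$ if $t\in\overline{I_j}$ for some $j$, and $t^*=t$ otherwise. Infinitely many gaps accumulate at $t^*$ from the left. So there is a deterministic sequence of distinct $j_i\in\mathcal J$ with
$$N_t=N_{t^*}=\lim_ih_{j_i}\ell_{j_i}.$$

Suppose two paths, with symbols $(\ell_j)$ and $(\tilde\ell_j)$, give the same $U_t$ but different $N_t$. Then $\ell_j\ne\tilde\ell_j$ for infinitely many $j\in\mathcal J$, and
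$$
\vartheta:=\sum_{j\in\mathcal J}\big(w(j,\ell_j)-w(j,\tilde\ell_j)\big)\in E_t-E_t .
$$
A real number has at most one expansion $\sum_id_i4^{-i}$ with $d_i\in\{-1,0,1\}$, because $2\sum_{i\ge1}4^{-i}<1$. In the expansion of $\vartheta$, a digit $+1$ at position $\pi(j,\ell)$ forces $\ell_j=\ell$.

Thus $\vartheta$ prescribes the values of infinitely many $\ell_j$. For each fixed $\vartheta$, this is an event of probability zero. Only countably many $\vartheta$ are possible, so $U_t$ determines $N_t$ outside a null set. Two copies that are conditionally independent given $U_t$ therefore have the same $N_t$ almost surely. This proves the claim.

Choose a Borel function $\mathsf n$ with $N_t=\mathsf n(t,U_t)$ almost surely, for almost every $t$ and for $t=1$. Put $F(t,y)=F_0(t,\mathsf n(t,y))$. Let $\mathbb P^\lambda$ be the law of
$$X=\big(\lambda W^1+\sqrt{1-\lambda^2}\,W^2,\ U\big).$$
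This process solves the stated equation. Its future after $t$ is a measurable function of $X_t$, $N_t$ and the Brownian increments after $t$. By the claim, $\mathbb P^\lambda$ is Markov.

For $t>0$, conditionally on $W^1$, the variable $X^1_t$ is a nondegenerate Gaussian. So the law of $X_t$ is equivalent to $\mathrm{Leb}\otimes\mathrm{Law}(U_t)$, for every $\lambda$.

Take $g(x)=\mathsf n(1,x^2)^2/2$ and put $s_t=1+|C\cap[t,1]|$. A Gaussian integral gives, for every $\lambda$,
$$
v(t,x)=s_t^{-1/2}\exp\Big(-\frac{\mathsf n(t,x^2)^2}{2s_t}\Big),\qquad \frac{dD_t}{D_t}=-\frac{N_t}{s_t}\,dN_t .
$$
Since $d[X^1,N]_t=\lambda1_C(t)\,dt$, the drift correction is
$$
\beta(t,x)=\lambda\,\big(-1_C(t)\,\mathsf n(t,x^2)/s_t,\ 0\big).
$$
We have $|C|>0$, and $N_t\ne0$ almost surely for $t>0$. This proves the theorem. $\square$

### 5.2 The classical gradient does not suffice

Let $X$ be Brownian motion in $\mathbb R^3$ started at $0$. Choose balls $B_j$ with dense centres and radii tending to zero, so small that the probabilities of hitting them are summable. Take $g_0=g=0$ and $f=\sum_jm_j1_{B_j}$, with $m_j>0$.

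Almost surely only finitely many balls are hit. So $\int_0^Tf(X_t)dt<\infty$, and $v>0$ a.e. If $m_j$ is large enough, then $v\le1/j$ a.e. on $[0,T-1/j]\times\frac12B_j$, where $\frac12B_j$ is the concentric ball of half the radius.

For almost every $t$, the function $v(t,\cdot)$ then has essential infimum zero on every ball. Every version of $v$ is therefore discontinuous in $x$ almost everywhere. The $C^{0,1}$ criterion of [BOR] does not apply, but Theorem 1(a) does.

### 5.3 The distributional gradient and the jump factor

Let $R$ be a three-dimensional Bessel process started at $1$ and reset to $0$ at the times of an independent rate-one Poisson process. Let $X=\epsilon R$, where $\epsilon$ is an independent fair sign. Since $X_t\ne0$ almost surely for each $t$, this process is Markov. It has $a=1$, and $L(t,x,\cdot)$ is the unit mass at $-x$ for $x\ne0$.

Take $f=g_0=0$ and $g=1_{(0,\infty)}$. The twist changes only the law of $\epsilon$. Hence $\beta=0$, $\rho=1$, and $v(t,x)=e^{-g(x)}$ Lebesgue-a.e.

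The distributional derivative of $v(t,\cdot)$ is a nonzero point mass. Its approximate derivative vanishes a.e., as Theorem 1(a) requires.

Moreover, no choice of $v(t,0)$ makes $v(t,0)/v(t,x)=1$ for both signs of $x$. So the formula $\rho=v(t,x+q)/v(t,x)$, stated in [BOR, §6.1] under the simple Markov property, needs an additional hypothesis such as the one in Theorem 1(c).
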